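\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\bigskip}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\K}{\mathcal K}
\newcommand{\dn}{{\downarrow}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf Optimal two-point shortest path queries}
\medskip
\centerline{\Large\bf in CAT(0) rectangular complexes}

\vspace{10mm}
\begin{footnotesize}
\noindent{\bf Abstract.} We show that every CAT(0) rectangular complex $\K$ with $n$ vertices can be preprocessed in deterministic $O(n)$ time into a data structure of size $O(n)$ which returns the Euclidean geodesic distance between any two points $x,y\in\K$ in $O(\log n)$ time. The shortest path itself is reported in additional time proportional to its number of segments. These are the bounds of Guibas and Hershberger for simple polygons, and they are optimal on the real RAM. After adding a hash table of size $O(n)$, the distance is found in $O(\min\{\log n,d(p,q)\})$ time and the path in $O(d(p,q))$ time, where $d(p,q)$ is the graph distance between vertices of the cells containing $x$ and $y$. The previous data structure, due to Chepoi and Maftuleac, has size $O(n^2)$ and needs $O(d(p,q))$ time even for the distance. Our result improves all three cases of their main theorem and answers their first open question.
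\end{footnotesize}

\bigskip
\noindent{\it Keywords.} Shortest path queries, CAT(0) rectangular complex, median graph, hourglass, heavy path.

\section{Introduction}

Preprocessing a geometric space for shortest path queries is a classical task of computational geometry, and simple polygons provide its benchmark. Lee and Preparata \cite{LePr} compute one shortest path in a triangulated polygon in linear time. Guibas and Hershberger \cite{GuHe} build in linear time a structure which gives the distance between any two points in $O(\log n)$ time, and the path in additional time proportional to its size. They use two properties of polygons: shortest paths are unique, and a single diagonal cuts the polygon in a balanced way. CAT(0) complexes have the first property but not the second.

Chepoi and Maftuleac \cite{ChMa} studied two-point queries in CAT(0) rectangular complexes. They proved that a geodesic lies in the subcomplex spanned by a graph interval $I(p,q)$ and that this subcomplex unfolds in the plane. This leads to query time $O(d(p,q))$ with space $O(n^2)$ in general, to time $O(d(p,q)\log\Delta)$ with space $O(n)$ for ramified rectilinear polygons of maximum degree $\Delta$, and to time $O(d(p,q))$ with space $O(n\log n)$ for squaregraphs. They asked for a subquadratic structure in the general case and for the removal of the factor $\log\Delta$.

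Later work on Euclidean geodesics treats single-source queries with at least quadratic preprocessing time \cite{Ma,LuMaOw}, or the computation of one geodesic in higher dimension \cite{ArOwSu,Ha}. More is known about the graph metric. The graphs of our complexes are the cube-free median graphs, for which Chepoi, Labourel, and Ratel \cite{ChLaRa} gave distance and routing labels of $O(\log^3n)$ bits; see \cite{BeDuHa} for a distance oracle in all median graphs. Kumabe \cite{Ku} computes semigroup sums over intervals of cube-free median graphs in $O(\log^2n)$ time with $O(n\log^2n)$ space. The labels of \cite{ChLaRa} are a natural substitute for the distance matrix of \cite{ChMa}. However, any method which traverses the boundary of $I(p,q)$ takes $\Omega(d(p,q))$ time, and $d(p,q)$ can be linear in $n$. We know of no earlier structure of near-linear size which gives Euclidean distances in these complexes in polylogarithmic time.

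In this paper, we obtain linear preprocessing time, linear space, and logarithmic query time for all CAT(0) rectangular complexes (Theorem \ref{main}), and we show that the query time cannot be improved. We use the unfoldings of \cite{ChMa} and the hourglasses of \cite{GuHe}. The idea of cutting an interval into precomputed parts and staircases, and of following a staircase along heavy paths, appears in \cite{Ku}. Heavy paths alone would leave us with $O(\log n)$ convex hulls to merge, at logarithmic cost each. We avoid this by working in one global forest instead of a recursive decomposition, and by letting each long piece of a staircase pay for storing its likely continuations.

Section 2 recalls the coordinates of a CAT(0) rectangular complex and some data structures. In Section 3, we split a geodesic into two monotone parts and a part crossing a staircase. Section 4 shows how to handle each part and gives the algorithm. Section 5 contains the lower bounds.

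\section{Preliminaries}

\subsection{CAT(0) rectangular complexes}

A \emph{rectangular complex} $\K$ is a finite complex of vertices, edges, and Euclidean rectangles. We denote by $d_2$ its intrinsic metric, by $d$ the metric of its graph, and by $\K(I(p,q))$ the subcomplex spanned by the shortest $(p,q)$-paths of this graph. The complex is CAT(0) exactly when it is simply connected and no vertex link contains a triangle \cite{BrHa}. Any two points $x,y$ are then joined by a unique shortest path $\gamma(x,y)$. \emph{Ramified rectilinear polygons} are the CAT(0) rectangular complexes with bipartite links, and \emph{squaregraphs} are plane quadrangulations whose inner vertices have degree at least 4. An \emph{unfolding} of a subset of $\K$ is a homeomorphism onto a subset of the plane which preserves the lengths of paths.

The transitive closure of the relation ``opposite in a rectangle'' partitions the edges into \emph{classes}. The edges of a class $h$ have a common length $\ell(h)$. We fix a vertex $r$ and use the following representation.

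\begin{theorem}[\cite{BaCo,Ch,ArOwSu}]\label{pip}
There are a partial order $\le$ on the classes and a symmetric irreflexive \emph{conflict} relation, inherited upwards, such that $\K$ is the set of vectors $v=(v_h)$ with $0\le v_h\le\ell(h)$ satisfying two conditions: if $v_h>0$ and $g<h$, then $v_g=\ell(g)$; if $g,h$ are in conflict, then $v_gv_h=0$. The cells are axis-parallel and carry the Euclidean metric, and $r=0$.
\end{theorem}

We say that $h$ is \emph{full} in $v$ if $v_h=\ell(h)$. Vertices are identified with conflict-free down-sets of classes. For example, $\dn h=\{g:g\le h\}$ is a vertex, and so is $v^+=\{h:v_h>0\}$ for every point $v$. Points are compared coordinatewise, and $[v,w]=\{z\in\K:v\le z\le w\}$.

Two classes \emph{cross} if they are incomparable and not in conflict. Since $\K$ contains no cube, no three classes cross pairwise. Hence the classes of a vertex which cross a given class form a chain, and a vertex has at most two maximal elements. It follows that two crossing classes $a,b$ share exactly one rectangle, whose top vertex is $\dn a\cup\dn b$, and that $\K$ has $O(n)$ cells.

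By \cite[Proposition 1]{ChMa}, each $\K(I(p,q))$ is convex. Subdividing $\K$ so that two given points become vertices, we obtain that \emph{every coordinate is monotone along every geodesic}. In particular, the sets $[v,w]$ are convex.

\begin{lemma}\label{cross}
Let $a$ cross $b$, and let $a'\le a$ cross $b$. Then
{\rm(i)} every $b'\le b$ which crosses $a$ also crosses $a'$, and
{\rm(ii)} every $a''$ with $a'\le a''\le a$ crosses $b$.
\end{lemma}

\begin{proof}
All these classes belong to the vertex $\dn a\cup\dn b$, so no two are in conflict. In (i), $a'\le b'$ would give $a'\le b$, and $b'\le a'$ would give $b'\le a$. In (ii), $a''\le b$ would give $a'\le b$, and $b\le a''$ would give $b\le a$.
\end{proof}

\subsection{Algorithmic tools}

We work on the real RAM with $+,-,\times,/,\sqrt{\ }$ and comparisons, with $O(\log n)$-bit integers for addresses, and with no conversion of reals to integers. Logarithms are binary. The complex is given by its incidences and edge lengths, and a query point by a cell and local coordinates. A breadth-first search from $r$ and a traversal of the rectangles give in $O(n)$ time the classes, the vertices $\dn h$, and the maximal elements of every vertex. We keep the crossing pairs in a radix-sorted list, so that one pair can be looked up in $O(\log n)$ time.

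All our rooted forests are preprocessed in linear time for constant-time level ancestor queries \cite{BeFa}. A node counts as its own ancestor and descendant. Suppose that some sets of nodes, of total size $O(n)$, are given. The \emph{catalog} of a set $T$ lists the times at which a depth-first traversal enters or leaves a node of $T$. The nearest ancestor in $T$ of the current node is constant between two such times. One traversal builds all catalogs together with these answers. The nearest ancestor of $X$ in $T$ is then found in $O(\log n)$ time by locating the entry time of $X$ in the catalog.

Polygonal lines are kept in persistent balanced trees, with collinear consecutive edges merged. Each subtree records its size, its length, whether it contains left or right turns, and a pending reversal and isometry. Thus a line can be searched, cut, joined to another, or moved in logarithmic time and additional space, without destroying the original. Its vertices are labelled by the points of $\K$ which they represent.

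\begin{lemma}\label{coord}
After $O(n)$ preprocessing, any coordinate $v_h$ of a given point is found in constant time. In particular, $g\le h$ can be tested in constant time.
\end{lemma}

\begin{proof}
Apart from the local coordinates of $v$, we only have to decide whether $h\in u$ for a vertex $u$. We use the normal cube paths of Niblo and Reeves \cite{NiRe}. The \emph{height} of a class is the largest size of a chain ending at it; heights are computed in order of $|\dn h|$. Define the parent of a vertex $u\ne r$ by deleting its classes of greatest height. The ancestor of $u$ at depth $i$ consists of the classes of $u$ of height at most $i$. So a class $h$ of height $i$ belongs to $u$ if and only if this ancestor exists and has $h$ among its at most two maximal elements.
\end{proof}

\section{Geodesics and staircases}

From now on, $x\ne y$ are the query points. Let $m\in\K$ be their coordinatewise minimum, and put
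\[
A=\{h:x_h>y_h\},\qquad B=\{h:x_h<y_h\},\qquad \delta=|A|+|B|.
\]
If $x,y\in\K(I(p,q))$, then every class of $A\cup B$ separates $p$ from $q$, so $\delta\le d(p,q)$.

A class below an element of $A$ is full in $x$, and a class above an element of $A$ has coordinate $0$ in $y$. Hence no class of $A$ is comparable with a class of $B$, and a class lying between two classes of $A$ belongs to $A$. Call $D\subseteq A$ \emph{initial} if it is a down-set of $A$. In that case, raising the coordinates of $m$ in $D$ to those of $x$ gives a point $m^D\in[m,x]$. The same holds for $B$ and $y$.

A \emph{corner} is a crossing pair $(a_1,b_1)$ with $a_1$ minimal in $A$ and $b_1$ minimal in $B$. There are at most four corners. Given a corner, let $\alpha$ be the set of classes of $A$ crossing $b_1$, and $\beta$ the set of classes of $B$ crossing $a_1$. Since conflict is inherited upwards, these are initial chains
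\[
\alpha=\{a_1<\dots<a_s\},\qquad \beta=\{b_1<\dots<b_t\},
\]
in which each element covers the preceding one. For the same reason, there is a nonincreasing function $f$, with $f(1)=s$ and $f(t)\ge1$, such that $a_i$ crosses $b_j$ exactly when $i\le f(j)$.

Put $x'=m^\alpha$ and $y'=m^\beta$. The \emph{staircase} $Q$ of the corner consists of the points of $\K$ obtained from $m$ by raising coordinates in $\alpha$ at most to their values in $x$, and coordinates in $\beta$ at most to their values in $y$. Let $\lambda_i$ be the sum of $x_h-m_h$ over $a_1,\dots,a_i$, and $\mu_j$ the sum of $y_h-m_h$ over $b_1,\dots,b_j$. By Theorem \ref{pip}, the map
\[
v\mapsto\Big(\sum_{h\in\alpha}(v_h-m_h),\ \sum_{h\in\beta}(v_h-m_h)\Big)
\]
unfolds $Q$ onto $\bigcup_{j=1}^t[0,\lambda_{f(j)}]\times[\mu_{j-1},\mu_j]$. We identify $Q$ with this polygon. The paths $[m,x']$ and $[m,y']$ are its sides on the two axes.

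The \emph{left hull} of a set of points with distinct ordinates is the left boundary of its convex hull, from the lowest point to the highest. The shortest path from $x'$ to $y'$ in $Q$ is the left hull of
\begin{equation}\label{hull}
x'=(\lambda_s,0),\qquad (\lambda_{f(j)},\mu_{j-1})\quad(2\le j\le t),\qquad y'=(0,\mu_t).
\end{equation}
Indeed, this hull stays in $Q$ and bends only around reflex vertices of $Q$.

\begin{proposition}\label{split}
Either $\gamma(x,y)$ passes through $m$, or for some corner it consists of a path in $[m,x]$ from $x$ to $[m,x']$, a path in $Q$, and a path in $[m,y]$ from $[m,y']$ to $y$.
\end{proposition}

\begin{proof}
Along $\gamma=\gamma(x,y)$ the coordinates in $A$ decrease, those in $B$ increase, and the others are constant. So $\gamma\cap[m,x]$ is an arc from $x$ to some point $w$, and $\gamma\cap[m,y]$ is an arc from some point $w'$ to $y$. If these arcs meet, then $m\in\gamma$.

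Otherwise, by monotonicity, some $b_1\in B$ satisfies $v_{b_1}>m_{b_1}$ for all $v\in\gamma$ after $w$. Every class below $b_1$ is full in these points, hence in $w$, hence in $x$. So $b_1$ is minimal in $B$. Symmetrically, some minimal $a_1\in A$ satisfies $v_{a_1}>m_{a_1}$ for all $v$ before $w'$. Take $v$ strictly between $w$ and $w'$. If $h\in A$ and $v_h>m_h$, then $v_h$ and $v_{b_1}$ are both positive, so $h$ crosses $b_1$. Likewise, every $h\in B$ with $v_h>m_h$ crosses $a_1$. Thus $(a_1,b_1)$ is a corner and $v\in Q$. Since $Q$ is closed, $w\in Q\cap[m,x]=[m,x']$ and $w'\in[m,y']$.
\end{proof}

\section{Two-point shortest path queries}

We first explain how to assemble stored shortest paths. We then compute geodesics inside $[m,x]$, the ends $x',y'$ of a staircase, and the hull \eqref{hull}.

\subsection{Joining shortest paths}

A \emph{region} is a simply connected finite union of axis-parallel rectangles and segments in the plane. The next lemma is a form of the hourglass concatenation of \cite{GuHe}. We include a proof because our regions may be degenerate.

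\begin{lemma}\label{join}
Let regions $P',P''$ lie in the two closed half-planes of a line $L$ and intersect in a segment $J\subset L$. Suppose that the shortest paths from $z'\in P'$ and from $z''\in P''$ to both ends of $J$ are given, with $N$ vertices in total. Then the shortest path from $z'$ to $z''$ in $P'\cup P''$ can be computed in $O(\log N)$ time. Each of its vertices is a vertex of one of the given paths.
\end{lemma}

\begin{proof}
We may assume that $J$ is not a point. We use the funnel property \cite{LePr}, which extends from simple polygons to regions by thickening. The two paths from $z'$ coincide up to an \emph{apex}. After it, the left path turns only left and the right path only right. The shortest path from $z'$ to $w\in J$ follows one of them to some vertex and then goes straight to $w$.

Let $i$ be the largest index for which the $i$th vertex is a right turn of the left path or a left turn of the right path ($i=0$ if there is none). This vertex is not after the apex. By maximality, the $(i+1)$st vertex of neither path is before the apex. So the apex is found by inspecting $O(1)$ vertices.

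Arrange the edges after the apex in one balanced tree, from one end of $J$ back to the apex and on to the other end. For such an edge $e$, let $w(e)$ be the point where its prolongation meets $J$; if $e\subset L$, take the end of $J$ at which $e$ terminates. The points $w(e)$ occur in order along $J$. They cut $J$ into intervals, on each of which the distance $F'(w)$ from $z'$ equals a constant plus $|w-v|$ for a known vertex $v$. The function $F'$ is convex, and the cosine of the angle between $e$ and $J$ is a subgradient at $w(e)$. Define $F''$ in the same way for $z''$.

Let $w^*$ be the last minimizer of $F'+F''$ on $J$. Descend the two trees simultaneously. Let the current edges give points $w',w''$ and subgradients $c',c''$. By convexity, $c'+c''\le0$ implies $w^*\ge\min\{w',w''\}$, and $c'+c''>0$ implies $w^*\le\max\{w',w''\}$. In both cases one descent advances. When one descent ends, that function is known explicitly on an interval containing $w^*$, and we complete the other descent directly. It remains to minimize a function $|w-v'|+|w-v''|$ on an interval, and to cut and join the paths. If the minimizer is not a vertex of a given path, then both functions are differentiable there and the new path is straight at it.
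\end{proof}

We shall twice meet the following situation. Certain sequences of items have \emph{records}. The record of one item takes constant time to compute. The record of a sequence of $L\ge2$ items can be computed in $O(\log L)$ time and space from the records of any two parts into which it is cut.

\begin{lemma}\label{merge}
If a sequence is cut into pieces of lengths $L_1,\dots,L_\nu$ with known records, then its record can be computed in $O(\sum_i\log 2L_i)$ time.
\end{lemma}

\begin{proof}
In round $j=0,1,\dots$, scan the list of pieces and merge two neighbors whenever both have length at most $2^j$. Let $\nu_j$ pieces remain after round $j$. A merge in round $j$ costs $O(j+1)$, so the total time is $O(\nu+\sum_{j:\nu_j>1}\nu_j)$. If $\nu_j>1$, then at least $\nu_j/3$ pieces are longer than $2^j$. Each of them contains an original piece longer than $2^{j/2}$, or more than $2^{j/2}$ original pieces. Hence $\nu_j\le3\,|\{i:L_i>2^{j/2}\}|+3\nu2^{-j/2}$. Summing over $j$ gives the bound.
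\end{proof}

In a rooted forest with $N$ nodes, choose residues $\rho_k$ modulo $2^k$, with $\rho_{k+1}\equiv\rho_k\pmod{2^k}$, so that at most $N/2^k$ nodes have depth congruent to $\rho_k$. This takes $O(N)$ time, by keeping the smaller half at each step. Call these nodes \emph{$k$-marked}. Every path of $2^k$ nodes directed towards the root contains one. The next lemma uses shortcuts in the style of \cite{Cha,GuHe}.

\begin{lemma}\label{forest}
Suppose that the paths of a forest directed towards the root have records. After $O(N)$ preprocessing, the record of such a path with $L$ nodes can be computed in $O(\log2L)$ time.
\end{lemma}

\begin{proof}
For each $k$-marked node, store the records of the paths which start there and have $i2^k$ nodes, for $1\le i\le2^{\lfloor k/2\rfloor+1}$. Apart from single nodes, each is obtained by one concatenation of earlier records. The total cost is $\sum_kO(N2^{-k/2}(k+1))=O(N)$.

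Put $k_0=0$ and $k_{j+1}=k_j+\lfloor k_j/2\rfloor+1$. View a query path as a half-open interval of depths. At stage $j$, both ends of the remaining interval are congruent to $\rho_{k_j}$ modulo $2^{k_j}$. Remove one stored path from each side so that both ends become congruent to $\rho_{k_{j+1}}$ modulo $2^{k_{j+1}}$. If this is impossible, the remaining interval is itself stored. Stage $j$ occurs only if $2^{k_j}\le L$, and it produces at most two pieces, of length at most $2^{k_{j+1}}$. As the $k_j$ grow geometrically, Lemma \ref{merge} applies with total cost $O(\log2L)$.
\end{proof}

\subsection{The strips and the unfolding of $[m,x]$}

Write an edge of $\K$ as $e=(u,h)$, where $u$ is its upper end and the class $h$ is maximal in $u$. Put $o=\dn h\setminus\{h\}$. The classes of $u\setminus\dn h$ cross $h$, so they form a chain $g_1<\dots<g_k$. The \emph{strip} $S(e)=[o,u]$ is a rectangle of width $\ell(h)$ with \emph{rows} $g_1,\dots,g_k$; it is a single edge if $k=0$.

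We define two forests on the edges. In the \emph{ladder forest}, the parent of $e$ is $(u\setminus\{g_k\},h)$ if $k>0$. Level ancestors in this forest give constant-time access to any row of a strip.

In the \emph{strip forest}, $e$ is a root if $o=\emptyset$. Otherwise, put $u_j=o\cup\{g_1,\dots,g_j\}$, and take the largest $j$ such that some $h'\in o$ is maximal in $u_j$. The parent of $e$ is $(u_j,h')$, with an arbitrary choice if two classes $h'$ qualify. Either $j=k$, or $e$ can take the same parent as its ladder parent does. So both forests are built in $O(n)$ time.

\begin{lemma}\label{strips}
Let $e_1,\dots,e_N=(u,h)$ be a path of the strip forest starting at a root. Let $c_i$ be the class of $e_i$, and let $o_i$ be the least point of $S_i=S(e_i)$. Then $C=\{c_1,\dots,c_N\}$ and $u\setminus C$ are chains, and
\[
\varphi(v)=\Big(\sum_{g\in C}v_g,\ \sum_{g\in u\setminus C}v_g\Big)
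\]
is an unfolding of $[r,u]$. Its image consists of the rectangles $\varphi(S_1),\dots,\varphi(S_N)$, placed from left to right, with consecutive ones meeting in a vertical segment or a point. On $S_i$, the map $\varphi$ depends only on $e_i$. Finally, each $v\in[r,u]$ lies in $S_i$ for the last $i$ with $o_i\le v$.
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=1$ being clear. Keep the notation above for $e=e_N$, so that $e_{N-1}=(u_j,h')$ and $h'<h$. If $j<k$, then by the choice of $j$ the only maximal element of $u_{j+1}$ is $g_{j+1}$. So $g_{j+1},\dots,g_k$ lie above all of $u_j$, and both chains for $e_{N-1}$ extend to chains for $e$. The coordinates of a point in a chain are determined by their sum. Hence $\varphi$ is injective, and it is isometric on each cell.

Let $v\le u$ lie outside $S(e)$. Then some maximal element $g$ of $o$ is not full in $v$, and $v_h=0$. If $v_{g_i}>0$, then $g\not<g_i$, so $g$ is maximal in $u_i$ and $i\le j$. Thus $v\le u_j$, which proves $[r,u]=S(e)\cup[r,u_j]$. These two sets intersect in $[o,u_j]$, which lies on the left side of $S_N$ and on the right side of $S_{N-1}$. All assertions follow by induction.
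\end{proof}

Let $J_i=\varphi(S_i\cap S_{i-1})$. For $3\le i\le i'$, let the record of the path $e_{i'},\dots,e_i$ consist of the four shortest paths from an end of $J_{i'}$ to an end of $J_{i-1}$. For one node these are segments. Two records are concatenated by four applications of Lemma \ref{join}. We preprocess the strip forest by Lemma \ref{forest}.

If $x\ne r$, fix an edge $(x^+,h)$ and let $\varphi$ be its unfolding. If $x=r$, then $A$ is empty and there is nothing to compute on the side of $x$.

\begin{lemma}\label{locate}
Let $D\subseteq A$ be an initial set with a constant-time membership test, and let $v=m^D$. In $O(\log2\delta)$ time one can compute a cell containing $v$, the maximal elements of $D$, the minimal elements of $A\setminus D$, and the polygonal line $\varphi(\gamma(x,v))$.
\end{lemma}

\begin{proof}
By Lemma \ref{coord}, each coordinate of $v$ is available in constant time. So is the test $o_i\le v$, which involves only the maximal elements of $o_i$. Since $o_1\le o_2\le\cdots$, an exponential search starting from $N$ finds the last $i$ with $o_i\le v$, and $v\in S_i$. A second exponential search, starting from the top row of $S_i$, finds the last row with a positive coordinate in $v$. Every class lying beyond the target of either search is positive in $x$ and zero in $v$, so it belongs to $A$. Hence the searches take $O(\log2\delta)$ time. They give a cell containing $v$, and therefore $v^+$ and $\varphi(v)$.

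The maximal elements of $D$ are the maximal elements of $v^+$ which belong to $D$. A class $g\in A\setminus D$ is minimal exactly when $v_g$ can be slightly increased within $\K$. Such an increase does not change $i$, so the new point lies in $S_i$. The only candidates are therefore $c_i$ and the first row of $S_i$ which is not full in $v$. Each of them is minimal if it belongs to $A\setminus D$.

We have $x\in S_N$, and $[r,x^+]$ is convex. If $i=N$, the geodesic is a segment. Otherwise, Lemma \ref{forest} gives the shortest paths between the ends of $J_N$ and $J_{i+1}$, where $N-i\le\delta$. We attach $x$ and $v$ by $O(1)$ applications of Lemma \ref{join}.
\end{proof}

The same two searches recover a point of $[m,x]$ from its image under $\varphi$. The path $[m,x']$ need not be straight in this unfolding, so we have to adjust it.

\begin{lemma}\label{straight}
For each corner, $[m,x]$ has an unfolding onto a region $P_x\subset[0,\infty)\times(-\infty,0]$ which agrees with the unfolding of $Q$ on $[m,x']$. Given $a_s$, the shortest paths in $P_x$ from $x$ to $m$ and to $x'$ can be computed in $O(\log2\delta)$ time.
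\end{lemma}

\begin{proof}
Let $z$ be the last turning point of $\varphi([m,x'])$, or $z=m$ if there is none. Suppose that the turn occurs between $a_i$ and $a_{i+1}$. These classes lie in different chains of Lemma \ref{strips}, so every class of $A$ is comparable with one of them. Since $\alpha$ is initial, every class of $A\setminus\{a_1,\dots,a_i\}$ lies above $a_i$. Hence $[m,x]$ is the union of the path $[m,z]$ and the set $[z,x]$, which meet only at $z$.

The set $\varphi([z,x])$ lies in a quadrant with apex $\varphi(z)$, and $\varphi([z,x'])$ lies on one side of this quadrant. Let $L$ be the line of that side. Redraw $[m,z]$ as a segment of $L$ extending this side beyond the apex. An isometry of the plane now gives $P_x$.

Apply Lemma \ref{locate} to $\emptyset$ and to $\alpha=\{g\in A:g\le a_s\}$. If $S_l$ is the strip found for $x'$, then $L$ is horizontal exactly when $a_s\in\{c_{l-1},c_l\}$. The path $\varphi(\gamma(x,x'))$ is unaffected by the redrawing. The path $\varphi(\gamma(x,m))$ is monotone and passes through $\varphi(z)\in L$. So we cut it at its first point on $L$, found by binary search, and continue straight to the new position of $m$. The point $z$ need not be computed.
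\end{proof}

Symmetrically, $[m,y]$ unfolds onto a region $P_y\subset(-\infty,0]\times[0,\infty)$.

\subsection{The forest of branches and the ends of a staircase}

For crossing classes $a,b$, let $g$ be the least class with $g\le b$ which crosses $a$. We call $\br{a,b}=(a,g)$ a \emph{branch} of $a$. The branches are the nodes of a forest $\mathcal F$. The parent of $(a,g)$ is $\br{a^-,g}$, where $a^-$ is the greatest class below $a$ crossing $g$; if there is no such class, then $(a,g)$ is a root.

The classes $g\le b$ crossing $a$ are exactly the rows of the edge $(\dn a\cup\dn b,a)$. So all branches and their parents are read from the ladder forest in $O(n)$ time.

\begin{lemma}\label{branch}
{\rm(i)} If $b'\le b$ both cross $a$, then $\br{a,b'}=\br{a,b}$.
{\rm(ii)} If $a$ covers $a'$ and both cross $b$, then $\br{a',b}$ is the parent of $\br{a,b}$.
\end{lemma}

\begin{proof}
The classes of $\dn b$ crossing $a$ form a chain containing $b'$, which gives (i). For (ii), let $\br{a,b}=(a,g)$. By Lemma \ref{cross}(i), $a'$ crosses $g$. Since $a$ covers $a'$, we have $a^-=a'$. The parent is $\br{a',g}$, which equals $\br{a',b}$ by (i).
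\end{proof}

A \emph{state} is a pair $(\br{a,b},\br{b,a})$. There are two states for each rectangle. For a node $Y$ of $\mathcal F$, let $T(Y)$ be the set of nodes $X$ such that $(X,Y)$ is a state. We build the catalogs of all sets $T(Y)$.

For a corner, put $X_i=\br{a_i,b_1}$ and $Y_j=\br{b_j,a_1}$. By Lemma \ref{branch}, $X_1,\dots,X_s$ and $Y_1,\dots,Y_t$ are paths of $\mathcal F$ directed away from the root, and
\begin{equation}\label{state}
X_i\in T(Y_j)\iff a_i\text{ crosses }b_j\iff i\le f(j).
\end{equation}

We need one more forest $\mathcal U$, whose nodes are the classes. If $h$ covers exactly one class, then that class is its parent; otherwise $h$ is a root. For each class $b$, we build in $\mathcal U$ the catalog of the set of classes crossing $b$.

\begin{lemma}\label{ends}
Given a corner, $a_s$ and $b_t$ can be found in $O(\log n)$ time.
\end{lemma}

\begin{proof}
By symmetry, we only treat $a_s$. Write $b=b_1$, and let $\alpha_0$ be the set of elements of $\alpha$ which cross some class below $b$. By Lemma \ref{cross}(i), $\alpha_0$ is an initial part of $\alpha$. We first find its last element.

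If no class below $b$ crosses $a_1$, then $\alpha_0=\emptyset$. Otherwise, let $b^-$ be the greatest such class. Both parts of Lemma \ref{cross} together show that $\alpha_0$ consists of the elements of $\alpha$ crossing $b^-$. Since $b$ is minimal in $B$, the class $b^-$ is full in $x$. Also, no class of $A$ is below $b^-$. Hence the classes of $A$ crossing $b^-$ form the initial chain $D=\{h\in A:b^-\not\le h\}$, which starts at $a_1$. Lemma \ref{locate} gives its last element $a^*$. By Lemma \ref{branch}, the nodes $\br{h,b^-}$ with $h\in D$ form the path of $\mathcal F$ from $X_1$ to $\br{a^*,b^-}$, and such a node belongs to $T(Y_1)$ exactly when $h$ crosses $b$. So the nearest ancestor of $\br{a^*,b^-}$ in $T(Y_1)$ gives the last element of $\alpha_0$.

Next, Lemma \ref{locate} gives the minimal elements of $A\setminus\alpha_0$. If none crosses $b$, then $\alpha=\alpha_0$. Otherwise, the one which does is the first element $a'$ of $\alpha\setminus\alpha_0$.

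We claim that $a_i$ is the parent of $a_{i+1}$ in $\mathcal U$ whenever $a_i\ge a'$. Suppose that $a_{i+1}$ covers another class $g$. Then $g$ crosses $a_i$, so it does not cross $b$. Since $g<a_{i+1}$, it is not in conflict with $b$, and $g\not\ge b$. Hence $g<b$, contrary to $a_i\notin\alpha_0$.

Let $D'$ consist of $\alpha_0$ and the descendants of $a'$ in $\mathcal U$ which belong to $A$. A class below such a descendant either lies on its path to $a'$ or is below $a'$. So $D'$ is initial, and by the claim it contains $\alpha$. Lemma \ref{locate} gives its at most two maximal elements, and $a_s$ is an ancestor in $\mathcal U$ of one of them. For each of them, find the nearest ancestor crossing $b$. These ancestors belong to $\alpha$, and the greater one is $a_s$.
\end{proof}

\subsection{The hull of a staircase}

Give each branch of $a$ the length $\ell(a)$, and let $\xi(X)$ be the total length of the ancestors of $X$ in $\mathcal F$. To a state $(X,Y)$ we attach the point $(\xi(X),\xi(Y)-\ell(Y))$, which represents a vertex of its rectangle.

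If $Y'$ is a child of $Y$, the \emph{transition} from $(X,Y)$ to $Y'$ leads to the state $(X',Y')$, where $X'$ is the nearest ancestor of $X$ in $T(Y')$, if there is one. A \emph{word} is a sequence of states obtained by successive transitions. Its record is the left hull of its points. The ordinates increase strictly along a word, so two records are concatenated in logarithmic time by finding their common tangent \cite{OvLe}.

By \eqref{state}, the states $(X_{f(j)},Y_j)$, $1\le j\le t$, form a word. Let $W$ be this word without its first state. After a common translation, the points of $W$ are the middle points of \eqref{hull}, except that those with $f(j)=s$ may be moved to the right. Such points lie strictly to the right of the segment $x'y'$ and do not affect the hull. So the hull \eqref{hull} is obtained from the record of $W$ by two more tangent computations.

Let $\wt(Y)$ be the number of descendants of $Y$. Sort the children of each node by decreasing weight, using one bucket sort. The edges to first children form the \emph{heavy paths} \cite{SlTa}. The \emph{head} of a heavy path $H$ is its node nearest to the root, and $\wt(H)$ is the weight of its head. Moving away from the root, this weight at least halves each time a new heavy path is entered.

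\begin{lemma}\label{transition}
After $O(n)$ preprocessing, the transition from a state $(X,Y)$ to a child $Y'$ of $Y$ takes $O(1+\log(\wt(Y)/\wt(Y')))$ time. It takes constant time if $Y'$ is the first child.
\end{lemma}

\begin{proof}
Link each node to its first child, and link its $i$th child to its $2i$th and $(2i+1)$st children. The links form a forest of degree at most 4, whose nodes carry the catalogs of the sets $T(Y)$, of total size $O(n)$. By fractional cascading \cite{ChGu}, after linear preprocessing, a key located at one node can be located at a linked node in constant time. The entry time of $X$ occurs in the catalog of $T(Y)$, and we store its position with the state. The $i$th child $Y'$ is reached through $O(\log2i)$ links, and $i\le\wt(Y)/\wt(Y')$.
\end{proof}

Let $\mathcal G$ be the forest on the states in which the parent of $(X,Y)$ is the result of the transition to the first child of $Y$, when defined. We build $\mathcal G$ in $O(n)$ time and preprocess it by Lemma \ref{forest}. A \emph{run} of a word is a maximal part whose second components lie on one heavy path. Each run is a path of $\mathcal G$ directed towards the root.

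The word $W$ has $O(\log n)$ runs, so treating them one by one would take $O(\log^2n)$ time. To do better, we observe that a long run contains a node marked at a high level. Such nodes are rare enough to store many continuations.

\begin{proposition}\label{fast}
After $O(n)$ preprocessing, the hull \eqref{hull} can be computed from $a_1,b_1,a_s,b_t$ in $O(\log n)$ time.
\end{proposition}

\begin{proof}
\emph{Preprocessing.} Let $\sigma=(X,Y)$ be a $k$-marked node of $\mathcal G$, and let $H_Y$ be the heavy path of $Y$. Consider a heavy path $H$ whose head is a proper descendant of $Y$ and which satisfies
\[
\wt(H)\ge\theta:=2^{-k/2}\wt(H_Y).
\]
Take the word which starts at $\sigma$ and follows $\mathcal F$ from $Y$ to the parent of the head of $H$. If this word exists and each of its runs has at most $4^{k+1}$ states, we store its record as the \emph{shortcut} $(\sigma,k,H)$.

The descendants of the head of $H_Y$ with weight at least $\theta$ form a tree with at most $2^{k/2}$ leaves. Every heavy path which meets this tree contains one of its leaves. So there are at most $2^{k/2}$ candidates $H$. They are listed in $O(2^{k/2})$ time if each heavy path keeps those hanging from it in order of decreasing weight.

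For each candidate, the word has at most $k/2$ runs. Their ends are found by level ancestors in $\mathcal G$ and by Lemma \ref{transition}, in $O(k)$ time per run. Lemmas \ref{forest} and \ref{merge} then give the record in $O(k^2)$ time. We sort the shortcuts of each pair $(\sigma,k)$, so that one can be retrieved in $O(k+1)$ time. There are $O(n/2^k)$ nodes which are $k$-marked, so the total time and space are
\[
\sum_{k\ge0}O\big(n2^{-k}\cdot2^{k/2}(k+1)^2\big)=O(n).
\]

\emph{Finding the runs.} Assume $t\ge2$, since otherwise the hull is a segment. Let $R_1,\dots,R_\nu$ be the runs of $W$, let $H_i$ be the heavy path of $R_i$, and let $L_i$ be its number of states. Then $\nu=O(\log n)$. We find all $H_i$ and $L_i$ by jumping from head to head, starting at $Y_t$. Starting from the state $(X_s,Y_1)$, we then find the first and last states of all runs, alternating transitions with level ancestor queries in $\mathcal G$. The first transition costs $O(\log n)$. The one from $R_i$ to $R_{i+1}$ costs $O(\log(\wt(H_i)/\wt(H_{i+1})))$, and these costs add up to $O(\log n)$.

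\emph{Grouping the runs.} We process the runs in phases. A phase starting at $R_i$ has the parameter $k=\lfloor\log L_i\rfloor$. Call an index $e$ with $i\le e<\nu$ \emph{admissible} if
\[
\wt(H_{e+1})\ge2^{-k/2}\wt(H_i)\qquad\text{and}\qquad L_j\le4^{k+1}\ \text{ for }i\le j\le e.
\]
If no index is admissible, the phase consists of $R_i$ alone, whose record is given by Lemma \ref{forest}. Otherwise, we scan forward to the largest admissible $e$, and the phase consists of $R_i,\dots,R_e$. The run $R_i$ contains a $k$-marked state $\sigma$. Lemma \ref{forest} gives the record of the part of $R_i$ before $\sigma$, and the rest of the phase is the shortcut $(\sigma,k,H_{e+1})$.

In both cases, apart from the scan, the phase takes $O(k+1)$ time and produces at most two pieces, each of length $2^{O(k+1)}$. The scans take $O(\nu)$ time in total. By Lemma \ref{merge}, it remains to show that the sum $\Sigma$ of the parameters of all phases is $O(\log n)$.

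Consider a phase starting at $i$ with parameter $k$, followed by one starting at $i^+<\nu$ with parameter $k^+$. The index $i^+$ was not admissible for the former phase. So either $\wt(H_{i^++1})<2^{-k/2}\wt(H_i)$, or $L_{i^+}>4^{k+1}$. In both cases,
\[
k\le2\log\frac{\wt(H_i)}{\wt(H_{i^++1})}+\frac{k^+}{2}.
\]
Each ratio $\wt(H_j)/\wt(H_{j+1})$ contributes to at most two of these inequalities. At most two phases are not covered by them, and every parameter is at most $\log2n$. Since all weights lie between $1$ and $2n$, we get $\Sigma\le4\log2n+\Sigma/2+2\log2n$. Thus $\Sigma\le12\log2n$.
\end{proof}

\subsection{The algorithm}

The data structure $\mathcal D$ consists of the tree of Lemma \ref{coord}, the list of crossing pairs, the five forests above with their catalogs and records, and the shortcuts.

\begin{center}
\framebox{\parbox{0.93\textwidth}{
{\bf Algorithm} {\sc Geodesic query}\\[1mm]
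{\small
{\bf Input:} The structure $\mathcal D$ and two points $x\ne y$ of $\K$\\
{\bf Output:} The distance $d_2(x,y)$ and the path $\gamma(x,y)$
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Compute $\gamma(x,m)$, $\gamma(m,y)$, and the minimal elements of $A$ and $B$ (Lemma \ref{locate}). The union of the two paths is the first candidate.
\item For each of the at most four corners:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item find $a_s$ and $b_t$ (Lemma \ref{ends});
\item compute the shortest paths from $x$ to $m,x'$ in $P_x$ and from $y$ to $m,y'$ in $P_y$ (Lemma \ref{straight});
\item compute the shortest path from $x'$ to $y'$ in $Q$ (Proposition \ref{fast});
\item join across $[m,x']$ to get the shortest path from $x$ to $y'$ in $P_x\cup Q$, and then across $[m,y']$ to get the shortest path from $x$ to $y$ in $P_x\cup Q\cup P_y$ (Lemma \ref{join}). This is another candidate.
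\end{enumerate}
\item Return the shortest candidate and its length.
\end{enumerate}}}}
\end{center}

As in \cite{ChMa}, the path is returned as a polygonal line in an unfolding, whose vertices are labelled by points of $\K$. We can now state our main result.

\begin{theorem}\label{main}
Let $\K$ be a CAT(0) rectangular complex with $n$ vertices.
\begin{itemize}
\item[(i)] A data structure of size $O(n)$ can be built in deterministic $O(n)$ time so that, for any $x,y\in\K$, the distance $d_2(x,y)$ is computed in $O(\log n)$ time. The path $\gamma(x,y)$ is reported in additional time proportional to its number of segments. This number is $O(\kappa+1)$, where $\kappa$ is the number of vertices of $\K$ on the path.
\item[(ii)] Add a perfect hash table of the crossing pairs, which has size $O(n)$ and is built in expected $O(n)$ time. Then, for distinct $x,y\in\K(I(p,q))$, the distance is computed in worst-case time $O(\min\{\log n,d(p,q)\})$, and the whole path in time $O(d(p,q))$.
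\end{itemize}
\end{theorem}

\begin{proof}
Every component of $\mathcal D$ is built in deterministic $O(n)$ time. In Step 2(d), the regions $P_x$ and $Q$ lie on opposite sides of the horizontal axis and meet in $[m,x']$. The regions $P_x\cup Q$ and $P_y$ lie on opposite sides of the vertical axis and meet in $[m,y']$. The shortest paths from $m$ to $x'$ and $y'$ are segments. So all the paths required by Lemma \ref{join} are available.

Each candidate represents a path of the same length from $x$ to $y$ in $\K$. By Proposition \ref{split}, some candidate has length at most $d_2(x,y)$. Hence the shortest candidate represents $\gamma(x,y)$. Each step takes $O(\log n)$ time. The result is a balanced tree which stores its length and can be listed in linear time. All but $O(1)$ vertices of the result come from stored records and are vertices of $\K$. This proves (i).

For (ii), the table of \cite{FKS} allows us to test crossing in constant time. We can then find the corners in constant time, and replace Step 2(a) by Lemma \ref{locate} applied directly to $\alpha$ and $\beta$. In Step 2(c), we list $\alpha$ and $\beta$ from $\mathcal F$, compute the nonincreasing function $f$ with $O(s+t)$ tests, and compute the hull \eqref{hull} by a linear scan. This version of the algorithm takes $O(\delta)$ time. Running the two versions in parallel takes $O(\min\{\log n,\delta\})$ time. Finally, $\delta\le d(p,q)$, and $\kappa\le\delta+1$ because the coordinates are monotone along $\gamma(x,y)$.
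\end{proof}

\section{Lower bounds}

The size and the preprocessing time in Theorem \ref{main}(i) are linear in the size of the input. We now show that the query time is optimal as well.

\begin{proposition}\label{lower}
There are squaregraphs with arbitrarily many vertices $n$ in which computing $d_2(x,y)$ on the real RAM takes $\Omega(\log n)$ time in the worst case, whatever the space and preprocessing time.
\end{proposition}

\begin{proof}
For $N\ge2$, remove from $[0,N^2]\times[-N^2,2N^3]$ the quadrants $(-\infty,i)\times(i^2,\infty)$, $1\le i\le N$. Subdivide the remaining polygon by the horizontal and vertical lines through the points $(i,i^2)$. This gives a squaregraph with $n=\Theta(N^2)$ vertices. For $\tau\in[1,N]$, put
\[
x(\tau)=(0,\tfrac14-\tau^2),\qquad y(\tau)=(N^2,\,2\tau N^2+\tfrac14-\tau^2).
\]
Each of these points stays in a fixed cell. The segment between them avoids the $i$th quadrant exactly when $2\tau i+\frac14-\tau^2\le i^2$, that is, when $|\tau-i|\ge\frac12$. Hence $d_2(x(\tau),y(\tau))=|x(\tau)-y(\tau)|$ holds for exactly $N-1$ values of $\tau$.

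For a fixed complex, a query algorithm with running time $T$ gives an algebraic computation tree of depth $O(T+1)$ recognizing these values. By Ben-Or's theorem \cite{Be}, which allows square roots, a tree recognizing a subset of $\mathbb R$ with $N-1$ components has depth $\Omega(\log N)$.
\end{proof}

The difficulty is not only due to real coordinates. Graph distances in ramified rectilinear polygons take constant time with linear space \cite{ChMa}, but Euclidean distances between vertices do not.

\begin{proposition}\label{probe}
In the cell-probe model with words of $\Theta(\log n)$ bits, every data structure of size $n\log^{O(1)}n$ for $d_2$ needs $\Omega(\log n/\log\log n)$ probes. This holds even for vertices $p,q$ with $d(p,q)=O(\log n/\log\log n)$ in ramified rectilinear polygons made of unit squares.
\end{proposition}

\begin{proof}
The butterfly of degree $\Delta$ and depth $D$ has $D+1$ layers, each a copy of $[\Delta]^D$. Its $j$th level of edges may change the $j$th letter. P\u{a}tra\c{s}cu \cite[Section 5]{Pa} proved that deciding source-to-sink reachability in its subgraphs, using $S$ words of $w$ bits, needs $\Omega(D)$ probes if $\Delta\ge w^2$ and $\log\Delta=\Omega(\log(S/\Delta^D))$.

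Write the letters of a source in reverse order. The $j$th edge of a source-to-sink path is then specified by the prefix of length $D+1-j$ of the source and the prefix of length $j$ of the sink. Take the product of two complete $\Delta$-ary trees of depth $D$, whose nodes are strings. Given a subgraph of the butterfly, keep a vertex $(u,v)$ of the product if $|u|+|v|\le D$, or if $|u|+|v|=D+1$ and the corresponding edge is present. The induced subcomplex has the form of Theorem \ref{pip}, so it is CAT(0). Its links are bipartite, and $\Delta^D\le n=O(D\Delta^{D+1})$.

For a source $u$ and a sink $v$, let $p=(u,\emptyset)$ and $q=(\emptyset,v)$. Then $d(p,q)=2D$, and $\K(I(p,q))$ unfolds with $p=(D,0)$ and $q=(0,D)$. The segment $pq$ runs along the diagonals of the $D$ unit squares which correspond to the edges of the path from $u$ to $v$. So $d_2(p,q)=D\sqrt2$ exactly when $v$ is reachable from $u$. Taking $\Delta=w^2$ gives $D=\Theta(\log n/\log\log n)$ and proves the claim.
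\end{proof}

For $D=1$, this construction encodes an arbitrary set $E\subseteq[\Delta]^2$ in a complex with $O(\Delta+|E|)$ vertices, and membership in $E$ becomes a query with $d(p,q)=2$. Thus any structure with query time $O(d(p,q))$ contains a constant-time dictionary. This explains the hash table in Theorem \ref{main}(ii).

\bigskip\noindent
{\bf Open questions:} (1) For vertices of complexes made of unit squares, a factor $\log\log n$ remains between Theorem \ref{main} and Proposition \ref{probe}. Which bound is the correct one on the word RAM?

\medskip\noindent
(2) Our method depends on planar unfoldings and does not address the second question of \cite{ChMa}, about higher dimensions. Is there a structure of near-linear size which approximates distances in 3-dimensional CAT(0) box complexes within a factor $1+\varepsilon$ in polylogarithmic time?

\end{document}
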